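\documentclass[11pt, a4paper]{amsart}
\usepackage{amsthm, amssymb}
\usepackage{hyperref}

\newcommand\FF{{\mathbb F}}
\newcommand\GG{{\mathbb G}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\pitilde{\tilde{\pi}}
\newcommand\eps{\varepsilon}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Algebraic independence of periods]{An elementary proof of the
algebraic independence of periods of Carlitz tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maurischat proved that a fundamental period of the $n$-th Carlitz tensor power
has algebraically independent coordinates whenever the characteristic does not
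divide $n$. We give a short proof which starts from the formula of Anderson and
Thakur for this period and then uses only linear algebra, polynomials and formal
power series. It needs no $t$-motives and no Galois theory, and a counting
argument takes the place of the Anderson--Brownawell--Papanikolas criterion.
The hypertranscendence of the Anderson--Thakur function is reproved on the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem in function field arithmetic is to find all algebraic relations
among the periods of a $t$-module. Let $K=\FF_q(\theta)$ be a rational function
field of characteristic $p$, and let $\lambda_\theta\in\bar K$ satisfy
$\lambda_\theta^{q-1}=-\theta$. The first example is the period
\[ \pitilde=\theta\lambda_\theta\prod_{j\geq 1}\bigl(1-\theta^{1-q^j}\bigr)^{-1} \]
of the Carlitz module $C$. Its transcendence is due to Wade \cite{Wade}, and
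Allouche \cite{All} gave an elementary proof by finite automata. Denis \cite{Den}
showed that $\pitilde$ and its first $p-1$ derivatives with respect to $\theta$
are algebraically independent. For the tensor powers $C^{\otimes n}$ of Anderson
and Thakur \cite{AT}, a period has $n$ coordinates, and Maurischat
\cite[Thm.~8.1]{Mau18} obtained the following result.

\begin{thm}[see Thm.~\ref{thm:main}]
If $p\nmid n$, then the $n$ coordinates of any generator of the period lattice
of $C^{\otimes n}$ are algebraically independent over $\bar K$.
\end{thm}

The proof in \cite{Mau18} has three parts. Prolongations of $t$-motives provide a
suitable system of difference equations. The entries of its solution are
independent because the Anderson--Thakur function $\omega$ is
hypertranscendental, which is derived from the degrees of Carlitz torsion
extensions. Finally, the independence passes from functions to values by a
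theorem of Papanikolas \cite[Thm.~5.2.2]{Pap}, which rests on the ABP-criterion
\cite[Thm.~3.1.1]{ABP}. Maurischat and Namoijam \cite[Ex.~5.10]{MN} recently gave
another proof by means of Galois representations and motivic Galois groups, and
Gezmi\c{s}, Huang and Tsui \cite{GHT} used their work to treat all Drinfeld
modules of rank one. These proofs depend on \cite{Pap} and \cite{ABP} as well.

\medskip

In the proof given here, the only quoted result is the explicit description of
the period lattice in \cite{AT}. Put $u=1/\theta$. That description reduces the
theorem to the algebraic independence of the coefficients of
$1,\eps,\ldots,\eps^{n-1}$ in
\[ g=\prod_{j\geq 1}\bigl(1-(1+\eps)u^{q^j-1}\bigr). \]
All tails of this product are values of a single power series $F(w)$, taken at
$w=u^M$ for $M=q^k-1$. A relation for $g$ therefore gives a relation for each of
these $F(u^M)$. The degree of this relation is fixed, and its coefficients are
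polynomials in $u$ of degree $O(M)$. For large $M$ this is ruled out by the
following statement, which is the main point of the paper.

\begin{prop}[see Prop.~\ref{prop:specialization}]
Let $f_0,\ldots,f_{n-1}\in\FF_q[u]\ps{w}$ be algebraically independent over
$K(w)$, and let $d\geq 1$. For all large $M$, the values
$f_0(u^M),\ldots,f_{n-1}(u^M)$ satisfy no nontrivial relation of degree at most
$d$ whose coefficients are polynomials in $u$ of degree at most $dM$.
\end{prop}

We fix notation in Section \ref{sec:generalities} and prove the proposition in
Section \ref{sec:specialization} by counting linear equations. In Section
\ref{sec:hypertranscendence}, we check its hypothesis for $F$ directly from the
functional equation of $F$. This step is equivalent to the hypertranscendence of
$\omega$, a theorem of Pellarin \cite{Pel17} and Maurischat
\cite[Thm.~7.2]{Mau18}. Section \ref{sec:periods} deduces the main theorem, and
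also treats the case $p\mid n$.

\medskip

Several ideas come from earlier work. The plan of proving independence for Taylor
coefficients first as functions and then as values is that of \cite{Mau18}, and
our truncated polynomials in $\eps$ are another notation for the triangular
matrices used there. It was Denis who discovered that $\pitilde$ is essentially a
value of the Mahler function $\prod_j(1-\theta x^{q^j})$ (see the survey
\cite{Pel10}), and $F$ is a variant of this function. Moving a relation along the
orbit of a point is standard in Mahler's method \cite{Nis}, and also occurs in
\cite{ABP}. Comparing a minimal relation with its transform under a functional
equation is a classical device, used for instance by Ostrowski \cite{Ost} for the
gamma function.

Besides the ABP-criterion, the results closest in purpose to the proposition are
Nishioka's theorem, which Adamczewski and Faverjon \cite{AF} reproved by
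elementary means, and its function field version, which Fernandes \cite{Fer}
derived from Philippon's criterion. These theorems cover far more systems and
points than ours. Their proofs estimate an auxiliary function from above and from
below. For substitutions $w=u^M$ it is enough to read off coefficients, as in
Kronecker's substitution.

\section{Generalities}\label{sec:generalities}

\subsection{Base rings and substitutions}

Throughout, $u=1/\theta$, so that $K=\FF_q(u)$ has the completion
$K_\infty=\FF_q\ls{u}$. We write $\CC_\infty$ for a completed algebraic closure
of $K_\infty$, and regard $\bar K$ as a subfield of it.

Let $w$ be a second variable. The ring $\FF_q[u]\ps{w}\subset\bar K\ps{w}$
consists of the power series in $w$ whose coefficients are polynomials in $u$.
For each $M\geq 1$ we have the homomorphism of $\FF_q[u]$-algebras
\[ \FF_q[u]\ps{w}\to\FF_q\ps{u},\qquad f\mapsto f(u^M), \]
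which sends multiples of $w^m$ to multiples of $u^{mM}$.

\subsection{Convention on notation}

Fix $n\geq 1$. For a commutative ring $B$, let $B[\eps]$ be the ring of truncated
polynomials defined by $\eps^n=0$, and put
\[ T=1+\eps. \]
We identify $y=y_0+y_1\eps+\ldots+y_{n-1}\eps^{n-1}\in B[\eps]$ with its tuple of
\emph{coordinates} $(y_0,\ldots,y_{n-1})\in B^n$. The element $y$ is a unit if
and only if $y_0$ is.

In the same way, $X$ stands for a tuple of variables $(X_0,\ldots,X_{n-1})$, and
$\deg_X$ is the total degree in these variables. For $P\in B[X]$ and
$y\in B[\eps]$, we write $P(y)=P(y_0,\ldots,y_{n-1})$, and $P(yX)$ denotes the
polynomial obtained from $P$ by the linear substitution
\[ X_i\mapsto y_0X_i+y_1X_{i-1}+\ldots+y_iX_0. \]
This substitution is invertible when $y$ is a unit. A \emph{relation} for $y$ is
a nonzero polynomial vanishing at $y$.

\section{Specializations of power series}\label{sec:specialization}

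The result of this section involves no functional equation.

\begin{prop}\label{prop:specialization}
Let $f=(f_0,\ldots,f_{n-1})$ be a tuple of elements of $\FF_q[u]\ps{w}$ which are
algebraically independent over $K(w)$, and let $d\geq 1$. If $M$ is sufficiently
large, then $P(f(u^M))\neq 0$ for every nonzero $P\in\FF_q[u][X]$ with
\[ \deg_XP\leq d\quad\text{and}\quad\deg_uP\leq dM. \]
\end{prop}

\begin{proof}
Let $V$ be the $K$-vector space of all $Q\in K[w,X]$ with $\deg_wQ\leq d$ and
$\deg_XQ\leq d$, and let $N$ be its dimension. The subspaces
\[ V_m=\{Q\in V\mid Q(w,f(w))\equiv 0 \bmod w^m\} \]
decrease with $m$, and their intersection is zero by hypothesis. So we can fix
$m\geq 1$ with $V_m=0$. Choose an integer $\delta\geq 1$ such that in each
monomial of degree at most $d$ in $f_0,\ldots,f_{n-1}$, the coefficients of
$1,w,\ldots,w^{m-1}$ have degree at most $\delta$ in $u$. We prove the claim for
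all $M>\delta N$.

Let $P$ be as in the statement, and let $h\in\FF_q[u]$ have degree less than $M$.
In the product $hP$, replace each power $u^{iM+j}$, where $0\leq j<M$, by
$w^iu^j$. Since $\deg_u(hP)<(d+1)M$, this gives a polynomial $Q_h\in V$ with
coefficients in $\FF_q[u]$ such that
\[ Q_h(u^M,X)=hP\quad\text{and}\quad\deg_uQ_h<M. \]
The map $h\mapsto Q_h$ is $\FF_q$-linear. Hence the stronger condition
\[ \deg_uQ_h<M-\delta \]
amounts to $\delta N$ homogeneous linear equations in the $M$ coefficients of
$h$. As $M>\delta N$, there is a solution $h\neq 0$. Then $Q_h\neq 0$, because
$hP\neq 0$.

Write $Q_h(w,f(w))=\sum_{i\geq 0}e_iw^i$ with $e_i\in\FF_q[u]$. The polynomials
$e_0,\ldots,e_{m-1}$ are not all zero by the choice of $m$, and they have degree
less than $M$ by the choice of $\delta$. Substituting $w=u^M$ gives
\[ h\cdot P(f(u^M))\equiv e_0+e_1u^M+\ldots+e_{m-1}u^{(m-1)M} \pmod{u^{mM}}. \]
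No power of $u$ occurs in two of the summands on the right. Their sum is thus a
nonzero polynomial of degree less than $mM$, and so $P(f(u^M))\neq 0$.
\end{proof}

\section{Hypertranscendence of the Anderson--Thakur function}
\label{sec:hypertranscendence}

Let $\mu(w)=u^{q-1}w^q$. Its $j$-th iterate is $\mu^j(w)=u^{q^j-1}w^{q^j}$. We
define
\[ F(w)=\prod_{j\geq 0}\bigl(1-Tu^{q^j-1}w^{q^j}\bigr)\in\FF_q[u]\ps{w}[\eps]. \]
This product converges $w$-adically and satisfies
\begin{equation}\label{eq:functional}
 F(w)=(1-wT)\,F(\mu(w)),\qquad F(0)=1.
\end{equation}
Its connection with $\omega$ is explained in Remark \ref{rem:omega}.

\begin{thm}\label{thm:functions}
The coordinates $F_0,\ldots,F_{n-1}$ of $F$ are algebraically independent over
$\bar K(w)$.
\end{thm}

\begin{proof}
Order the monomials in $X$ by total degree, and those of equal degree
lexicographically with $X_{n-1}>\ldots>X_0$. Suppose that $F(w)$ has a relation
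$P(w,X)$ over $\bar K(w)$, and take one whose leading monomial is as small as
possible. We scale $P$ so that its coefficients lie in $\bar K[w]$ and have no
common factor. Thus $P(x,X)\neq 0$ for every $x\in\bar K$. Let $a(w)$ be the
leading coefficient of $P$, and let $d=\deg_XP$.

The substitution $X\mapsto(1-wT)X$ sends $X_i$ to $(1-w)X_i-wX_{i-1}$, where
$X_{-1}=0$. It is invertible over $\bar K(w)$ and preserves leading monomials. By
\eqref{eq:functional}, it maps the relations for $F(w)$ bijectively to those for
$F(\mu(w))$. Hence $P(w,(1-wT)X)$ and $P(\mu(w),X)$ are both relations for
$F(\mu(w))$ with the smallest possible leading monomial. They must be
proportional, as we could otherwise cancel their leading terms. So for some
$c\in\bar K(w)^\times$ we have
\begin{equation}\label{eq:proportional}
 P(w,(1-wT)X)=c(w)\,P(\mu(w),X).
\end{equation}

We claim that $P$ does not depend on $w$. The function $c$ has no pole at any
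$x\in\bar K$, because $P(\mu(x),X)\neq 0$. It has no zero at any $x\neq 1$,
because then $1-xT$ is a unit and $P(x,(1-xT)X)\neq 0$. Therefore
$c=\gamma(1-w)^e$ with $\gamma\in\bar K^\times$ and $e\geq 0$. The leading
coefficients in \eqref{eq:proportional} give
\[ (1-w)^{d-e}\,a(w)=\gamma\,a(\mu(w)). \]
If $e<d$, this shows by induction on $j$ that $a$ vanishes at
$\mu^j(1)=u^{q^j-1}$ for all $j\geq 1$, which is impossible for a nonzero
polynomial. So $e\geq d$. Comparing degrees in $w$ in \eqref{eq:proportional}, we
find
\[ d+\deg_wP\geq e+q\deg_wP. \]
Hence $\deg_wP=0$, as claimed.

Now $P\in\bar K[X]$, and by \eqref{eq:proportional} its set of zeros in
$\bar K[\eps]$ is stable under multiplication by $1-xT$ for every $x\in\bar K$.
This set contains $F(0)=1$. Since $\bar K$ is algebraically closed, it therefore
contains every polynomial in $T$ with constant term $1$. But every element of
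$\bar K[\eps]$ has this form: write it as a polynomial in $T$, and correct the
constant term by adding a scalar multiple of $(1-T)^n=0$. So $P$ vanishes on all
of $\bar K^n$, contradicting $P\neq 0$.
\end{proof}

\begin{rem}\label{rem:omega}
The Anderson--Thakur function is
\begin{equation}\label{eq:omega}
 \omega(t)=\lambda_\theta\prod_{j\geq 0}\Bigl(1-\frac{t}{\theta^{q^j}}\Bigr)^{-1}.
\end{equation}
Its hyperderivatives $\partial_t^{(i)}\omega$ are the coefficients of $Y^i$ in
$\omega(t+Y)$. The isomorphism $\FF_q(u)\ls{w}\to\FF_q(t)\ls{1/\theta}$ given by
$u\mapsto 1/t$, $w\mapsto t/\theta$ maps $\FF_q(u,w)$ onto $\FF_q(t,\theta)$. It
takes $F$ to $\lambda_\theta/\omega(t+t\eps)$, and hence the $i$-th coordinate of
$F^{-1}$ to $\lambda_\theta^{-1}t^i\partial_t^{(i)}\omega$. The coordinates of
$F$ and of $F^{-1}$ generate the same field. So Theorem \ref{thm:functions},
taken for all $n$, says that the $\partial_t^{(i)}\omega$, $i\geq 0$, are
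algebraically independent over $\bar K(t)$. This reformulation is not needed
below.
\end{rem}

\section{Algebraic independence of periods}\label{sec:periods}

Recall that $C^{\otimes n}$ is the $t$-module $\GG_a^n$ on which $t$ acts by
\[ (x_1,\ldots,x_n)\mapsto
   (\theta x_1+x_2,\ \ldots,\ \theta x_{n-1}+x_n,\ \theta x_n+x_1^q). \]
Its period lattice $\Lambda_n\subset\CC_\infty^n$ is the kernel of its
exponential map.

\begin{thm}\label{thm:main}
Assume that $p\nmid n$. If $(z_1,\ldots,z_n)$ generates $\Lambda_n$, then
$z_1,\ldots,z_n$ are algebraically independent over $\bar K$.
\end{thm}

We use the following description of $\Lambda_n$ by Anderson and Thakur
\cite[\S 2.5, in particular Cor.~2.5.8]{AT}: it is a free $\FF_q[t]$-module of
rank one, and it has a generator whose $i$-th coordinate is the coefficient of
$(t-\theta)^{-i}$ in the Laurent expansion of $\omega^n$ at $t=\theta$, for
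$i=1,\ldots,n$. The other generators are its multiples by $\FF_q^\times$.

In other words, up to a common factor in $\FF_q^\times$, the numbers
$z_n,\ldots,z_1$ are the first $n$ Taylor coefficients at $t=\theta$ of
\[ (t-\theta)^n\omega(t)^n
   =(-\theta\lambda_\theta)^n\prod_{j\geq 1}\Bigl(1-\frac{t}{\theta^{q^j}}\Bigr)^{-n}, \]
where we used \eqref{eq:omega}. Setting $t=\theta T=\theta+\theta\eps$, we obtain
for every $n$ an identity
\begin{equation}\label{eq:period}
 \sum_{i=0}^{n-1}\theta^iz_{n-i}\,\eps^i=\kappa\,g^{-n},\qquad
 g=\prod_{j\geq 1}\bigl(1-Tu^{q^j-1}\bigr)\in\FF_q\ps{u}[\eps]^\times,
\end{equation}
with $\kappa\in\bar K^\times$. It remains to study $g$ and its powers.

\begin{lem}\label{lem:values}
The coordinates $g_0,\ldots,g_{n-1}$ of $g$ are algebraically independent over
$\bar K$.
\end{lem}

\begin{proof}
As $\bar K/K$ is algebraic, we only have to exclude a relation $P\in\FF_q[u][X]$
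for $g$. Suppose that there is one, and let $d$ be its total degree in $u$ and
$X$ together. For $k\geq 1$ and $M=q^k-1$, we have
$F(u^M)=\prod_{j\geq k}(1-Tu^{q^j-1})$, and hence
\[ g=b\cdot F(u^M),\qquad\text{where}\quad
   b=\prod_{j=1}^{k-1}\bigl(1-Tu^{q^j-1}\bigr). \]
The element $b$ is a unit of $K[\eps]$, so $P(bX)$ is a relation for $F(u^M)$.
The coordinates of $b$ are polynomials in $u$ of degree at most
$q+\ldots+q^{k-1}\leq M$. Therefore $P(bX)$ lies in $\FF_q[u][X]$, and it has
degree at most $d$ in $X$ and at most $dM$ in $u$. By Theorem
\ref{thm:functions}, we may apply Proposition \ref{prop:specialization} to $f=F$.
For large $k$ it says that no such relation exists.
\end{proof}

\begin{lem}\label{lem:powers}
If $r\in\ZZ$ is not divisible by $p$, then the coordinates of $g^r$ are
algebraically independent over $\bar K$.
\end{lem}

\begin{proof}
Let $L$ be the field which they generate over $\bar K$. It contains $g_0^r$, so
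$L(g_0)$ is algebraic over $L$. For $1\leq i<n$, the $i$-th coordinate of $g^r$
is the sum of $rg_0^{r-1}g_i$ and an element of $\FF_q(g_0,\ldots,g_{i-1})$.
Since $rg_0^{r-1}\neq 0$, induction shows that all $g_i$ lie in $L(g_0)$. By
Lemma \ref{lem:values}, the transcendence degree of $L$ over $\bar K$ is
therefore $n$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By \eqref{eq:period}, the numbers $z_n,\ldots,z_1$ agree with the coordinates of
$g^{-n}$ up to factors in $\bar K^\times$. Apply Lemma \ref{lem:powers} with
$r=-n$.
\end{proof}

The same lemma gives the result for arbitrary $n$, which is
\cite[Cor.~8.5]{Mau18}.

\begin{cor}
Write $n=p^sr$ with $p\nmid r$, and let $(z_1,\ldots,z_n)$ generate $\Lambda_n$.
Then $z_{p^s},z_{2p^s},\ldots,z_{rp^s}$ are algebraically independent over
$\bar K$, and the remaining coordinates vanish.
\end{cor}

\begin{proof}
Let $y=g^{-r}$. Its coordinates are algebraically independent by Lemma
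\ref{lem:powers}, and
\[ g^{-n}=y^{p^s}=\sum_{i=0}^{r-1}y_i^{p^s}\eps^{ip^s}. \]
Now compare coefficients in \eqref{eq:period}.
\end{proof}

\end{document}
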